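# A positive rule for almost all stable Kronecker coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orellana and Zabrocki gave a positive rule for the product $\tilde s_{\mu_1}\cdots\tilde s_{\mu_\ell}\tilde s_\lambda$, as a step towards a rule for $\tilde s_\mu\tilde s_\lambda$. We give a positive rule, in the sense of $\#\mathsf P$, for the coefficient of $\tilde s_\nu$ in $\tilde s_\mu\tilde s_\lambda$ itself. It holds on an explicit set of triples of density one. We also give such a rule for ordinary Kronecker coefficients, in a range whose exponent cannot be pushed past $2$ without solving the whole Kronecker problem.

## 1. Introduction

The structure constants of the irreducible character basis are the stable Kronecker coefficients:
$$\tilde s_\mu\tilde s_\lambda=\sum_\nu \bar g_{\lambda\mu}^{\nu}\,\tilde s_\nu .$$
The main theorems of [OZ] expand $h_\mu\tilde s_\lambda$, $\tilde h_{\mu_1}\cdots\tilde h_{\mu_\ell}\tilde s_\lambda$ and $\tilde s_{\mu_1}\cdots\tilde s_{\mu_\ell}\tilde s_\lambda$ by counting multiset tableaux. They bound $\bar g_{\lambda\mu}^\nu$ from above and determine it when $\mu$ has one row. A rule for $\tilde s_\mu\tilde s_\lambda$ is named there as a main goal.

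We use the standard formal meaning of "rule" [Pak, LP]. Partitions are given as diagrams, that is, in unary. *Efficient* means computable in polynomial time. A **positive rule** for a function $c$ on a set of inputs is a formula
$$c(x)=\sum_y b(x,y),$$
where $y$ ranges over binary strings of polynomial length and $b(x,y)$ is an efficient nonnegative integer. Then $c(x)$ counts the efficiently recognizable pairs $(y,j)$ with $1\le j\le b(x,y)$. Equivalently, $c$ agrees with a $\#\mathsf P$ function on those inputs.

### Previous results

The most general known rules for the Kronecker coefficient $g(\lambda,\mu,\nu)$ require one partition to be thin.

- For one hook, a rule is due to Blasiak [Bl] and was simplified by Liu [Liu].
- For one two-row shape, Ballantine and Orellana [BO] gave a rule under a size restriction. Lauda and Panova [LP] removed the restriction in December 2026, using work of Kirillov, Kirillov–Schilling–Shimozono and Pak–Panova–Swanson.

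Through Littlewood's formula (13) below, these give rules for $\bar g_{\lambda\mu}^\nu$ when one partition is a hook, has two rows, or has two columns. Rules are also known when $|\nu|=|\lambda|+|\mu|$ (the Littlewood–Richardson rule) and for co-Pieri triples [BDE]. To my knowledge, every previous rule covers a vanishing proportion of all triples.

### New results

Put $L(\lambda)=\max(\lambda_1,\ell(\lambda))$, and fix $0<\varepsilon<1$.

**Theorem 1.** *There is a positive rule for $\bar g_{\lambda\mu}^\nu$ on all triples that satisfy, with $n=\max(|\lambda|,|\mu|,|\nu|)$,*
$$L(\lambda)L(\mu)L(\nu)\le n^{2-\varepsilon},\qquad 3n-|\lambda|-|\mu|-|\nu|\le|\lambda\cap\mu\cap\nu|. \tag{1}$$
*If $\varepsilon<1/2$, then a proportion $1-o(1)$ of all triples of partitions of size at most $N$ satisfies (1), as $N\to\infty$.*

The second condition is automatic when the three sizes agree.

Now fix $r\ge3$. For $\lambda^1,\dots,\lambda^r\vdash n$, let $g(\lambda^1,\dots,\lambda^r)$ be the multiplicity of the trivial character in $\chi^{\lambda^1}\cdots\chi^{\lambda^r}$. Write $f^\lambda=\chi^\lambda(1)$ and
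$$\theta=\frac{L(\lambda^1)\cdots L(\lambda^r)}{n^{r-1}},\qquad D=\frac{f^{\lambda^1}\cdots f^{\lambda^r}}{n!}.$$

**Theorem 2.** *There is a positive rule for $g(\lambda^1,\dots,\lambda^r)$ on all tuples with $\theta\le n^{-\varepsilon}$.*

For $r=3$ this includes all triples with at most $n^{0.66}$ rows and columns. For $r>3$, if three of the partitions satisfy the hypothesis for $r=3$, the others may be arbitrary.

**Theorem 3.** *There is $c_r>0$ such that $\theta\le c_r$ implies $g(\lambda^1,\dots,\lambda^r)=D\,e^{O_r(n\theta)}$. In particular, the coefficient is positive.*

Slonim [Sl] obtained sharper asymptotics for three shapes of nearly maximal dimension, for three staircases and for three squares. All those shapes have $L=O(\sqrt n)$.

**The exponent 2 is the natural limit.** Let $\alpha,\beta,\gamma\vdash m\ge2$ and $V=W=\mathbb C^m$. Then $g(\alpha,\beta,\gamma)$ is the multiplicity of $S_\alpha V\otimes S_\beta W$ in $S_\gamma(V\otimes W)$. Tensoring with $\det(V\otimes W)^m$ gives
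$$g(\alpha,\beta,\gamma)=g\big(\alpha+((m^2)^m),\ \beta+((m^2)^m),\ \gamma+(m^{m^2})\big).$$
The new triple has size $n=m^3+m$, and its product of $L$'s is at most $(m^2+m)^2m^2\le 2n^2$. So a positive rule for $r=3$ and $\theta\le2$ would give one for *all* Kronecker coefficients. Starting from a zero coefficient shows that Theorem 3 fails with $c_3=2$.

**Scope.** The objects we count are defined by an algorithm and are not tableaux. Our rules complement those for thin shapes and do not contain them. The problem for all triples remains open.

**Method.** We show that permutations with only short cycles dominate the character formula for $g$ (Sections 2 and 3). We then remove the denominators from that formula at a cost of $2^{O(n)}$ small integer corrections (Section 4). The dominant term is efficient and large enough to absorb every negative term (Sections 5 and 6).

Estimating characters by counting factorizations follows Féray and Śniady [FS], as does [Sl]. Cluster expansions, the tree–cotree decomposition, and shifting a signed count to make it positive are standard devices.

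**Notation.** Symmetric functions are regarded as polynomials in the power sums $p_k$, with $\deg p_k=k$. We write $[p_\rho]P$ for a coefficient and $(n)_s=n!/(n-s)!$. The letter $C$ denotes constants depending at most on $r$. The character formula reads
$$g(\lambda^1,\dots,\lambda^r)=\sum_{\rho\vdash n}z_\rho^{\,r-1}\prod_{i=1}^r[p_\rho]s_{\lambda^i}. \tag{2}$$

## 2. A zero-free polydisc for Schur functions

For $\lambda\vdash n$ put $F_\lambda=\frac{n!}{f^\lambda}\,s_\lambda|_{p_1=1}$. This polynomial has constant term $1$.

**Proposition 4.** *There is an absolute integer $A$ such that, with $R=A\,L(\lambda)$, we have $F_\lambda\ne0$ whenever $|p_k|\le R^{1-k}$ for all $k\ge2$. Moreover,*
$$\big|[p_\sigma]\log F_\lambda\big|\le nR^{|\sigma|-\ell(\sigma)}. \tag{3}$$

For $\alpha,\beta\in S_s$, let $N^\lambda(\alpha,\beta)$ count the maps from $\{1,\dots,s\}$ to the cells of $\lambda$ whose column is constant on each cycle of $\alpha$ and whose row is constant on each cycle of $\beta$. The Stanley–Féray formula [FS, Theorem 2] states that, for $\pi\in S_s$ and $s\le n$,
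$$\sum_{\alpha\beta=\pi}\operatorname{sgn}(\alpha)N^\lambda(\alpha,\beta)=(n)_s\,\frac{\chi^\lambda(\pi)}{f^\lambda}.$$
For $s>n$ the left side is zero. Indeed, each map then has a first pair $i<j$ with equal images, and $(\alpha,\beta)\mapsto(\alpha(ij),(ij)\beta)$ reverses the sign.

The summand is multiplicative over the orbits of $\langle\alpha,\beta\rangle$. The exponential formula therefore gives
$$\log F_\lambda=\sum_{s\ge2}\frac1{s!}\sum_{\alpha,\beta}\operatorname{sgn}(\alpha)N^\lambda(\alpha,\beta)\,p_{\operatorname{type}(\alpha\beta)}, \tag{4}$$
summed over transitive pairs for which $\alpha\beta$ has no fixed point. The *genus* $\gamma\ge0$ of a transitive pair is defined by $\#\alpha+\#\beta+\#(\alpha\beta)=s+2-2\gamma$, where $\#$ counts cycles.

**Lemma 5.** *At most $s!\,C^s s^{2\gamma}$ transitive pairs in $S_s$ have genus $\gamma$.*

*Proof.* Such a pair is a bipartite map with $s$ labelled edges on an oriented surface of genus $\gamma$. Choose a spanning tree $T$ and a disjoint edge set $T^*$ whose duals form a spanning tree of the dual map. Exactly $2\gamma$ edges remain. Deleting $T^*$ leaves a map with one face.

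Walk around $T$, writing a parenthesis for each side of an edge of $T$ and a mark for each end of one of the $2\gamma$ remaining edges. This three-letter word has length at most $2s$. Together with a matching of its $4\gamma$ marks, it determines the one-face map. There are at most $(2s)^{2\gamma}$ matchings.

The edges of $T^*$ are noncrossing chords of the face, so a second three-letter word of length at most $2s$ determines them. Finally, there are at most $2\cdot s!$ ways to colour the vertices and label the edges. ∎

*Proof of Proposition 4.* Write $L=L(\lambda)$. Substitute $p_k=a_k(t/R_0)^{k-1}$, where $|a_k|\le1$ and $R_0\ge L$ will be chosen below.

**Ratios of nearby diagrams.** Let $\kappa$ fit in the $L\times L$ square and differ from $\lambda$ in at most $2L$ cells. A map counted by exactly one of $N^\kappa,N^\lambda$ sends some point to one of these cells. That fixes the column of one cycle and the row of another. Hence
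$$|N^\kappa(\alpha,\beta)-N^\lambda(\alpha,\beta)|\le 2sL\cdot L^{\#\alpha+\#\beta-2}.$$
A pair contributing to $t^d$ in (4) has $d=s-\#(\alpha\beta)$. Thus $s\le2d$ and $\#\alpha+\#\beta-2=d-2\gamma\ge0$. By Lemma 5,
$$\big|[t^d]\log(F_\kappa/F_\lambda)\big|\le L\,\big(C_1\max(L,d)/R_0\big)^d$$
for an absolute integer $C_1\ge1$.

Take $S=BL$ and $R_0=2C_1S$, where $B$ is a large integer. For $d\le S$ the last bound is at most $L2^{-d}$. Exponentiating gives
$$\sum_{d\le S}\big|[t^d](F_\kappa/F_\lambda)\big|\le e^L. \tag{5}$$
All constants $C$ in the rest of this proof are independent of $B$.

**A matrix and its inverse.** For a polynomial in $t$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients. Evaluate symmetric functions at the power sums $q_1=L$ and $q_k=L^ka_k(t/R_0)^{k-1}$. Since $\|q_k\|\le L$,
$$\|h_j(q)\|,\ \|e_j(q)\|\le\binom{L+j-1}{j}\le 8^L\qquad(j<2L).$$

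For $\kappa$ in the square, let $I(\kappa)=\{\kappa_i+L-i:1\le i\le L\}$. Let $H_\kappa=(h_{l-j}(q))$, with rows $l\in I(\kappa)$ and columns $0\le j<L$. By the Jacobi–Trudi identity and the dimension formula,
$$\det H_\kappa=\pm v_\kappa F_\kappa,\qquad v_\kappa=L^{|\kappa|}\,\frac{\prod_{l<l'\text{ in }I(\kappa)}(l'-l)}{\prod_{l\in I(\kappa)}l!}.$$
The inverse of the unitriangular matrix $H_\varnothing$ has entries $(-1)^{l-j}e_{l-j}(q)$. So $M=H_\lambda H_\varnothing^{-1}$ has polynomial entries of norm at most $C^L$, and $\det M=\pm v_\lambda F_\lambda$.

By Cramer's rule, each nonzero entry of $M^{-1}=H_\varnothing H_\lambda^{-1}$ equals $\pm v_\kappa F_\kappa/(v_\lambda F_\lambda)$, where $I(\kappa)$ arises from $I(\lambda)$ by replacing one element $l$ by some $l'<L$. The diagrams $\kappa$ and $\lambda$ are nested and differ in fewer than $2L$ cells. Also
$$\frac{v_\kappa}{v_\lambda}=\frac{L^{l'}/l'!}{L^l/l!}\prod_{x\in I(\lambda)\setminus\{l\}}\frac{|l'-x|}{|l-x|}\le e^L\,4^L\,\frac{(4L)^{L-1}}{(L-1)!}\le C^L.$$
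Here we used that $l<2L$ and that the $i$th smallest of the numbers $|l-x|$ is at least $i/2$.

Let $Q$ be the Taylor polynomial of $M^{-1}$ of degree $S$. By (5), its entries have norm at most $C^L$. The entries of $MQ-I$ are therefore divisible by $t^{S+1}$ and have norm at most $C^L$. For $|t|\le1/2$, their absolute values are at most $2^{-BL}C^L$, which is less than $1/L$ when $B$ is large.

Hence $MQ$ is invertible, and $F_\lambda\neq0$ for $|t|\le 1/2$. This proves the first claim with $A=4C_1B$.

**Coefficients of the logarithm.** Now put $p_k=a_k(t/R)^{k-1}$. Then $F_\lambda$ has degree at most $n$ in $t$ and no zero in $|t|\le1$. Factoring it shows that $|[t^d]\log F_\lambda|\le n$. Cauchy's estimate in the variables $a_k$ gives (3). ∎

## 3. The sum over short cycles

Put $R_i=A\,L(\lambda^i)$, so that $\prod_iR_i=A^r\theta n^{r-1}$. Let $2\le K\le n$. Call a complex array $x=(x^i_k)$, indexed by $i\le r$ and $K<k\le n$, *small* if $|x^i_k|\le n^{-4}R_i^{1-k}$.

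Let $F_i^x$ be $F_{\lambda^i}$ with $p_k=x^i_k$ for all $k>K$. For $0\le s\le n$ define
$$W_s(x)=\sum_{|\sigma|\le n-s}\Big(\frac{z_\sigma\,n^s}{(n)_{s+|\sigma|}}\Big)^{r-1}\prod_i[p_\sigma]F_i^x.$$
Throughout this section, $\sigma$ has parts in $\{2,\dots,K\}$.

**Proposition 6.** *There is $c_r>0$ such that, if $\theta\le c_r$, then*
$$W_0(0)=e^{O(n\theta)}>0,\qquad |W_s(x)|\le C^{s+1}W_0(0)\quad\text{for all small }x.$$
*The constants do not depend on $K$.*

For $K=n$, formula (2) says that $g=D\,W_0(0)$. So Proposition 6 implies Theorem 3.

*Proof.* Since $L(\lambda^i)\ge\sqrt n$, we have $\theta\ge n^{1-r/2}$. Taking $c_r$ small thus forces $n$ to be large.

**Step 1: perturbation.** By (3) and the inequality $(1-n^{-4})^{-n}-1\le2n^{-3}$,
$$\big|[p_\sigma](\log F_i^x-\log F_i^0)\big|\le 2n^{-3}\cdot nR_i^{|\sigma|-\ell(\sigma)}. \tag{6}$$

**Step 2: cluster expansion.** Define
$$Z_x(u)=\sum_\sigma z_\sigma^{r-1}\Big(\frac u{n^{r-1}}\Big)^{|\sigma|}\prod_i[p_\sigma]F_i^x,\qquad \log Z_x=\sum_{j\ge0}\phi_j(x)u^j.$$
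Then $\phi_0(0)=0$, $\phi_0(x)=O(n^{-2})$ and $\phi_1(x)=0$. Summing over sequences of parts instead of partitions,
$$Z_x(u)=\sum_{m\ge0}\frac1{m!}\sum_{k_1,\dots,k_m}\ \prod_{a=1}^m k_a^{r-1}\Big(\frac u{n^{r-1}}\Big)^{k_a}\ \prod_i\big(\partial_{p_{k_1}}\cdots\partial_{p_{k_m}}F_i^x\big)(0).$$

Each derivative equals $F_i^x(0)\sum_{\pi_i}\prod_{B\in\pi_i}\psi_i(B)$. Here $\pi_i$ runs over set partitions of $\{1,\dots,m\}$, and $\psi_i(B)$ is the derivative of $\log F_i^x$ at $0$ with respect to the $p_{k_a}$, $a\in B$. For $x=0$, (3) gives
$$|\psi_i(B)|\le |B|!\,n\prod_{a\in B}R_i^{k_a-1}.$$
By the exponential formula, $\log Z_x-\phi_0(x)$ is the same sum, without the factors $F_i^x(0)$, restricted to tuples $(\pi_1,\dots,\pi_r)$ whose join has one block.

Suppose $\pi_i$ has $b_i$ blocks, and put $b=\sum b_i$. Connectivity gives $\sum_i(m-b_i)\ge m-1$, so $b\le(r-1)m+1$. The Lah numbers satisfy
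$$\sum_{\pi\text{ with }b_i\text{ blocks}}\ \prod_{B\in\pi}|B|!=\frac{m!}{b_i!}\binom{m-1}{b_i-1}\le m^{m-b_i}\binom{m-1}{b_i-1}.$$
For $m\le n$ we have $n^bm^{rm-b}\le n^{(r-1)m+1}m^{m-1}$. Also, the sum of $\prod_a k_a^{r-1}$ over all compositions of $j$ is at most $2^{rj}$. Therefore, for $2\le j\le n$,
$$|\phi_j(0)|\le\sum_{1\le m\le j/2}\frac{2^{rm}\,n^{(r-1)m+1}\,m^{m-1}}{m!}\cdot\frac{2^{rj}\,(A^r\theta n^{r-1})^{j-m}}{n^{(r-1)j}}\le n(C\theta)^{j/2}.$$
Each term contains at most $rn$ factors $\psi_i(B)$. So (6) and the same estimate give
$$|\phi_j(x)-\phi_j(0)|\le\big((1+2n^{-3})^{rn}-1\big)\,n(C\theta)^{j/2}=O(1/n)\,(C\theta)^{j/2}.$$

Put $u_0=e^r$. If $c_r$ is small enough, then
$$\sum_{j\le n}|\phi_j(0)|(eu_0)^j\le Cn\theta\le \frac n4,\qquad \sum_{j\le n}|\phi_j(x)-\phi_j(0)|(eu_0)^j\le1. \tag{7}$$

**Step 3: a positive integral.** Let $\Gamma_1,\dots,\Gamma_{r-1}$ be independent random variables with density $t^ne^{-t}/n!$ on $t>0$. Put $U=\prod_a(n/\Gamma_a)$. For $0\le k\le n$,
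$$\mathbb E\,U^k=\Big(\frac{n^k}{(n)_k}\Big)^{r-1},\qquad \mathbb E[U^k;\,U>u_0]\le u_0^{k-n}\,\mathbb E\,U^n\le u_0^ke^{-n}.$$

Let $\Phi_x(u)=\sum_{j\le n}\phi_j(x)u^j$ and write $e^{\Phi_x(u)}=\sum_j a_ju^j$. This series agrees with $Z_x$ through degree $n$, so $W_s(x)=\sum_{j\le n-s}a_j\,\mathbb E\,U^{s+j}$. Hence
$$W_s(x)-\mathbb E[U^se^{\Phi_x(U)};U\le u_0]=\sum_{j\le n-s}a_j\,\mathbb E[U^{s+j};U>u_0]-\sum_{j>n-s}a_j\,\mathbb E[U^{s+j};U\le u_0].$$
Each expectation on the right is at most $e^{-n}(eu_0)^{s+j}$. By (7), the right side has absolute value at most $(eu_0)^se^{1-3n/4}$.

The polynomial $\Phi_0$ has real coefficients. So $I=\mathbb E[e^{\Phi_0(U)};U\le u_0]$ satisfies
$$(1-e^{-n})e^{-Cn\theta}\le I\le e^{Cn\theta},\qquad I\ge\tfrac12e^{-n/4}.$$
It follows that $W_0(0)=I\,(1+O(e^{-n/2}))$. This is $e^{O(n\theta)}$, because $\theta\ge n^{1-r/2}$. Finally, (7) gives $|e^{\Phi_x}|\le e\cdot e^{\Phi_0}$ on $[0,u_0]$, so $|W_s(x)|\le C^{s+1}I$. ∎

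## 4. Removing denominators

A dominant rational term does not yet give a positive rule, since positive rules cannot in general be divided by an integer. This section shows how to round the terms of (2) with exact control of the total error. It needs no hypothesis on the partitions.

### Lists and moves

A *list* is a family of rational numbers indexed by strings of $O(n)$ bits, each entry efficient as a function of the input and its index. Unused strings carry the entry $0$. The *sum* of lists is their disjoint union. The *product* of two lists consists of all products of an entry from each. Write $\lfloor\mathcal A\rfloor$ for the sum of the floors of the entries of $\mathcal A$.

A *move* from $\mathcal A$ to $\mathcal B$ divides the entries of both lists into groups, named by strings of $O(n)$ bits, such that:

- the members of a group can be written down efficiently from its name;
- in each group, the members from $\mathcal A$ and the members from $\mathcal B$ have the same sum.

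Write $\mathcal A\sim\mathcal B$ if the two lists are joined by polynomially many moves, all described by one efficient algorithm. Moves can be applied to all summands of a sum at once, or to one factor of a product.

The *carry* of a group is the sum of its floors in $\mathcal B$ minus the sum of its floors in $\mathcal A$. This is an efficient integer whose absolute value is at most the size of the group. Telescoping over the moves shows that $\mathcal A\sim\mathcal B$ implies
$$\lfloor\mathcal B\rfloor=\lfloor\mathcal A\rfloor+\sum_{y\in\{0,1\}^w}\operatorname{car}(y),\qquad w=O(n),\quad |\operatorname{car}(y)|\le E=n^{O(1)}, \tag{8}$$
where $\operatorname{car}$ is efficient and $w,E$ are explicit integers.

### Coefficients as lists

Let $k\le m\le n$ and $J=\lfloor m/k\rfloor$. Let $\Lambda_j(t)$ be the Lagrange polynomials for the nodes $-J,\dots,J$. For an efficient rational step $\xi_k\ne0$ and a polynomial $P$ of degree at most $J$ in $p_k$,
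$$[p_k^a]P=\sum_{|j|\le J}\xi_k^{-a}\,\big([t^a]\Lambda_j\big)\,P|_{p_k=j\xi_k}. \tag{9}$$

Let $P$ be homogeneous of degree at most $m$ and efficiently evaluable. Schur functions qualify, by the Newton and Jacobi–Trudi identities. Let $\rho=1^{a_1}2^{a_2}\cdots$ have size at most $m$.

Applying (9) for every $k$ expresses $[p_\rho]P$ as the total of a list, which we denote by $\{P\}_\rho$. An index chooses one node for each $k$, and so takes $\sum_{k\le m}\lceil\log_2(2m/k+1)\rceil=O(m)$ bits. For polynomials in two sets of variables $p',p''$, we define $\{P\}_{\rho',\rho''}$ in the same way.

We use three kinds of transformation.

**Splitting.** If $P$ is a sum of polynomially many efficiently evaluable $P_i$, then $\{P\}_\rho\sim\sum_i\{P_i\}_\rho$.

**Exchange.** Formula (9) is a weighted sum of values at polynomially many points. For each $k$, we may replace it by any other such formula in the variables of index $k$ that gives the same result on polynomials of the relevant degree. To see this, change one $k$ at a time, and group the entries that use the same points for all other $k$. In particular, up to $\sim$, the list $\{P\}_\rho$ does not depend on $m$ or on the steps.

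**Vanishing.** If $d=\deg P-|\rho|\ne0$, then $\mathcal A=\{P\}_\rho\sim0$. Indeed, replacing each $\xi_k$ by $2^k\xi_k$ multiplies every entry by $2^d$, so $\mathcal A\sim2^d\mathcal A$. With $c=1/(2^d-1)$,
$$\mathcal A\ \sim\ c2^d\mathcal A+(-c)\mathcal A\ \sim\ c\mathcal A+(-c)\mathcal A\ \sim\ 0.$$
The same argument applies to either set of variables of a bihomogeneous polynomial.

For homogeneous $P_1,\dots,P_r$ of degree $m$, define the list
$$\mathcal T(P_1,\dots,P_r)=\sum_{\rho\vdash m}z_\rho^{r-1}\prod_i\{P_i\}_\rho .$$
Its indices take $O(m)$ bits.

**Proposition 7.** *For all $\lambda^1,\dots,\lambda^r\vdash n$, there is a list $\mathcal Z$ of integers with $\mathcal T(s_{\lambda^1},\dots,s_{\lambda^r})\sim\mathcal Z$.*

*Proof.* **Step 1: expand the determinants.** Expand each Jacobi–Trudi determinant one row at a time, using splitting. A partial term is a signed product of $h_j$'s and a minor, so it is efficiently evaluable. If the chosen subscripts sum to more than $n$, the term is zero. Otherwise the subscripts can be recorded in unary with $O(n)$ bits. We reach a signed sum of lists $\mathcal T(h_{\alpha^1},\dots,h_{\alpha^r})$.

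**Step 2: split off a part.** Consider such a list in degree $m$, where some $\alpha^i$ has at least two parts. Let $b$ be the largest part occurring in any $\alpha^i$ with at least two parts. Say $h_{\alpha^1}=h_bh_\beta$. We have
$$\{h_bh_\beta\}_\rho\sim\sum_{\rho'\cup\rho''=\rho}\{h_b\}_{\rho'}\{h_\beta\}_{\rho''}.$$
This is an exchange for the polynomial $h_b(p')h_\beta(p'')$. Setting $p'_k=p''_k$ and extracting degree $a_k$ has the same effect as summing the coefficients of bidegree $(a',a'')$ over $a'+a''=a_k$. By vanishing, we may discard the terms with $|\rho'|\ne b$.

Next, $[x^{a'}y^{a''}]P(x+y)=\binom{a'+a''}{a'}[t^{a'+a''}]P(t)$. So for each $i\ge2$, another exchange gives
$$z_\rho\{h_{\alpha^i}\}_\rho\sim z_{\rho'}z_{\rho''}\{h_{\alpha^i}(p'+p'')\}_{\rho',\rho''}.$$
Split the right side by degree in $p'$. By vanishing, keep only degree $b$.

If $\alpha=\alpha^i$ has $m_s$ parts equal to $s$, then
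$$h_\alpha(p'+p'')=\prod_s\Big(\sum_{j=0}^sh_j(p')h_{s-j}(p'')\Big)^{m_s}.$$
When $\alpha$ has one part, there is a single term of degree $b$ in $p'$. Otherwise all parts are at most $b$. The terms are then indexed by arrays $(m_{sj})_{1\le j\le s\le b}$ with $\sum jm_{sj}=b$, and their coefficients are products of multinomial coefficients.

Use splitting to fix the entries $m_{sj}$ one at a time. Each partial sum is efficiently evaluable: after replacing $h_j(p')$ by $u^jh_j(p')$, it is the coefficient of $u^b$ in an explicit product. A partial array can be recorded in $O(b)$ bits. For $s=1,\dots,b$ in turn, write each $j$ in unary $m_{sj}$ times, with separators.

Altogether,
$$\mathcal T(h_{\alpha^1},\dots,h_{\alpha^r})\sim\sum c\;\mathcal T(h_{\beta^1},\dots,h_{\beta^r})\,\mathcal T(h_{\gamma^1},\dots,h_{\gamma^r}). \tag{10}$$
Here the summands are indexed by $O(b)$ bits, each $c$ is an efficient integer, $\beta^i\vdash b$, $\gamma^i\vdash m-b$, and $\beta^1=(b)$. If $\alpha^i$ has one part, so do $\beta^i$ and $\gamma^i$. By exchange, the two factors may be taken to use the nodes appropriate to degrees $b$ and $m-b$.

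**Step 3: the terminal case.** We claim that $\mathcal T(h_m,\dots,h_m)\sim(1)$.

First add up over the nodes for $k=1,2,\dots$ in turn. The intermediate entries are efficient: if $\eta$ has parts at most $k$, the coefficient of $p_\eta$ in $h_m$, viewed as a polynomial in $p_1,\dots,p_k$, is $z_\eta^{-1}h_{m-|\eta|}|_{p_1=\dots=p_k=0}$. This leaves the list $(1/z_\rho)_{\rho\vdash m}$.

Now add up over $a_1,a_2,\dots$ in turn. At stage $k$, the entries are indexed by partitions $\tau$ with all parts greater than $k$. The entry is $z_\tau^{-1}h_{m-|\tau|}$, evaluated at $p_1=\dots=p_k=1$ and $p_j=0$ for $j>k$. These entries are efficient, and the last stage is the single entry $1$.

**Step 4: bookkeeping.** Apply (10) repeatedly, each time to the first nonterminal factor of every summand. Then apply Step 3 to each factor. Each branch takes at most $2n$ rounds of polynomially many moves, and trivial moves keep the branches in step. The result is a list of integers.

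It remains to check that indices stay within $O(n)$ bits. Suppose a tuple of degree $m$ has $v$ members with at least two parts. We claim that the values of $b$ used in reducing it sum to at most $vm$. By induction and (10), their sum is at most
$$b+(v-1)b+v(m-b)=vm.$$
So the whole history of a branch takes $O(n)$ bits. The current factors have total degree at most $n$, so their indices also take $O(n)$ bits. ∎

## 5. Proof of Theorem 2

We may assume that $n$ is large, since finitely many inputs can be handled by a table. Put $K=\lceil20r/\varepsilon\rceil$. In the $i$th factor of $\mathcal T(s_{\lambda^1},\dots,s_{\lambda^r})$, use the steps $\xi_k=n^{-5}R_i^{1-k}$. The evaluation points for $k>K$ then form a small array $x$.

Add together all entries that agree in $a_k$ and in the nodes for every $k>K$. Since $K$ is constant, the groups have polynomial size, so this is one move. The new entries $t(\tau,x)$ are efficient. They are indexed by $x$ and by a partition $\tau$ with all parts greater than $K$.

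Because $\Lambda_j(0)=\delta_{j0}$, only arrays with $x_k^i=0$ for all $k\notin\tau$ contribute. Call such a pair $(\tau,x)$ a *label* of length $\ell(\tau)$. With $s=|\tau|$,
$$t(\tau,x)=z_\tau^{r-1}\,\omega(\tau,x)\sum_{\eta\vdash n-s,\ \eta_1\le K}z_\eta^{r-1}\prod_i[p_\eta]\,s_{\lambda^i}(p_1,\dots,p_K,x^i), \tag{11}$$
where $\omega(\tau,x)$ is the product of the weights in (9) over all $i$ and all $k>K$.

**The main entry.** There is one label of length $0$, and its entry is $G=D\,W_0(0)$. The hook length formula gives $f^\lambda\ge n!/(2L(\lambda))^n$. With Proposition 6, this yields
$$G\ge(C\theta)^{-n}\ge (n^{\varepsilon}/C)^n.$$

**The other entries.** Write $\eta=\sigma\cup1^{n-s-|\sigma|}$, where $\sigma$ has no part $1$. The $i$th coefficient in (11) is the part of $\frac{f^{\lambda^i}}{n!}[p_\sigma]F_i^x$ of weighted degree $s$ in $x^i$. To extract that part, replace $x_k^i$ by $\zeta_i^kx_k^i$, multiply by $\zeta_i^{-s}$, and average over $|\zeta_i|=1$. These substitutions preserve smallness. By Proposition 6, the sum over $\eta$ in (11) therefore has absolute value at most
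$$n^{-(r-1)s}C^{s+1}G.$$

To bound the weights, note that
$$\Lambda_0=\prod_{i\ne0}\Big(1-\frac ti\Big),\qquad \Lambda_j=\pm\frac{J!^2}{|j|\,(J-j)!\,(J+j)!}\;t\prod_{i\ne0,j}\Big(1-\frac ti\Big)\quad(j\ne0).$$
Hence $|[t^a]\Lambda_j|\le(2n)^a$. Taking products over the parts $k$ of $\tau$ with multiplicity, we get
$$|\omega(\tau,x)|\le\prod_{k\in\tau}(2n^6)^r(A^r\theta n^{r-1})^{k-1}.$$
Also $z_\tau\le n^{\ell(\tau)}$.

Put $X=n(2n+1)^r$. For a label of length $\ell\ge1$ and for large $n$, these bounds combine to give
$$|t(\tau,x)|\le G\prod_{k\in\tau}(2n^6)^r(C\theta)^{k-1}\le G\,\big((2n^6)^rn^{-\varepsilon K/2}\big)^\ell\le G\,(4X)^{-\ell}.$$

Let $N_\ell$ be the number of labels of length $\ell$. Then $N_\ell\le X^\ell$ and $\sum_\ell N_\ell\le2^{O(n)}$. Moreover $N_\ell$ is efficient, since it is the sum over $s\le n$ of the coefficients of $u^\ell v^s$ in
$$\prod_{K<k\le n}\Big(1+(2\lfloor n/k\rfloor+1)^r\,\frac{uv^k}{1-uv^k}\Big).$$

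**The rule.** Moves preserve totals, so the integer list of Proposition 7 satisfies $\lfloor\mathcal Z\rfloor=g$. Put $B_\ell=\lceil G(4X)^{-\ell}\rceil$. Applying (8) to the list $(t(\tau,x))$ and to $\mathcal Z$ gives
$$\boxed{\;g=b_0+\sum_{(\tau,x),\ \tau\ne\varnothing}\Big(\lfloor t(\tau,x)\rfloor+B_{\ell(\tau)}\Big)+\sum_{y\in\{0,1\}^w}\big(\operatorname{car}(y)+E\big),\;} \tag{12}$$
where
$$b_0=\lfloor G\rfloor-\sum_{\ell\ge1}N_\ell B_\ell-2^wE\ \ge\ \tfrac23G-2^{O(n)}\ \ge\ n^{\varepsilon n/2}.$$
Every summand in (12) is an efficient nonnegative integer. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

Littlewood's formula ([Lit]; see [OZ, §6]) states that
$$\bar g_{\lambda\mu}^\nu=\sum g(\lambda^\circ,\mu^\circ,\nu^\circ)\;c^\lambda_{\lambda^\circ\sigma\tau}\;c^\mu_{\mu^\circ\rho\tau}\;c^\nu_{\nu^\circ\rho\sigma}. \tag{13}$$
The sum is over partitions $\rho,\sigma,\tau$ and over partitions $\lambda^\circ,\mu^\circ,\nu^\circ$ of a common size $m$. The coefficient $c^\lambda_{\lambda^\circ\sigma\tau}=\sum_\kappa c^\lambda_{\kappa\lambda^\circ}c^\kappa_{\tau\sigma}$ counts pairs of Littlewood–Richardson (LR) tableaux, and likewise for the other two. The formula is symmetric, so assume $|\lambda|=n$. Again we may assume that $n$ is large.

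Call a choice of the six partitions and the three pairs of LR tableaux a *frame*. Then $\bar g_{\lambda\mu}^\nu$ is the sum of $g(\lambda^\circ,\mu^\circ,\nu^\circ)$ over all frames.

Frames can be encoded in $O(n)$ bits. Indeed, the entries in row $i$ of an LR tableau are at most $i$. So if the outer shape is $\kappa$, column $j$ is determined by a subset of $\{1,\dots,\kappa'_j\}$.

**Large frames.** Suppose $m\ge n^{1-\varepsilon/4}$. Since $\lambda^\circ\subseteq\lambda$, $\mu^\circ\subseteq\mu$ and $\nu^\circ\subseteq\nu$,
$$L(\lambda^\circ)L(\mu^\circ)L(\nu^\circ)\le n^{2-\varepsilon}\le m^{2-\varepsilon/2}.$$
So the rule (12), with $\varepsilon/2$ in place of $\varepsilon$, applies to this frame.

**Small frames.** Suppose $m<n^{1-\varepsilon/4}$. The scalar product $\langle h_\alpha*h_\beta,h_\gamma\rangle$ counts three-dimensional nonnegative integer arrays with slice sums $\alpha,\beta,\gamma$. Expanding three Jacobi–Trudi determinants therefore writes $g(\lambda^\circ,\mu^\circ,\nu^\circ)$ as a signed count. Each object counted consists of three permutations in $S_m$ and an $m\times m\times m$ array of total $m$. Such an object takes $O(m\log m)=O(n)$ bits.

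All small frames together thus contribute
$$\sum_{y\in\{0,1\}^{w'}}\delta(y)=\sum_{y\in\{0,1\}^{w'}}\big(\delta(y)+1\big)-2^{w'},$$
where $w'=O(n)$ and $\delta(y)\in\{0,\pm1\}$ is efficient. It remains only to absorb the term $-2^{w'}$.

**A distinguished frame.** Put $\Delta=2n-|\mu|-|\nu|$. By (1), $2\Delta\le|\mu|+|\nu|=2n-\Delta$, so $\Delta\le2n/3$. Taking cells row by row, choose diagrams
$$\tau\subseteq\kappa\subseteq\lambda\cap\mu\cap\nu,\qquad |\tau|=n-|\nu|,\quad|\kappa|=\Delta.$$

Every skew shape has an LR tableau obtained by filling each column with $1,2,3,\dots$. Apply this to $\kappa/\tau$, and call the content $\sigma$. Then $\sigma\subseteq\kappa$ and $|\sigma|=n-|\mu|$. Apply it also to $\lambda/\kappa$, $\mu/\tau$ and $\nu/\sigma$, and call the contents $\lambda^\circ,\mu^\circ,\nu^\circ$. With $\rho=\varnothing$, this is an efficiently constructed frame with $m=n-\Delta\ge n/3$.

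This frame is large, and its summand $b_0$ in (12) is at least $m^{\varepsilon m/4}>2^{w'}$. Replace that summand by $b_0-2^{w'}$. All summands are now efficient nonnegative integers, so we have a positive rule for $\bar g_{\lambda\mu}^\nu$.

**Density.** Suppose $\varepsilon<1/2$. Choose $\eta>0$ with $3\eta<1/2-\varepsilon$, and put $t=\lceil N^{1/2+\eta}\rceil$. Let $q(N)$ count the partitions of size at most $N$. The Hardy–Ramanujan formula gives
$$q(N-t)/q(N)\le N^{O(1)}e^{-cN^\eta}$$
for some $c>0$.

Deleting the first row or column shows that at most $2N\,q(N-t)$ of these partitions have $L>t$. Hence almost every partition $\lambda$ of size at most $N$ has $|\lambda|\ge N-t$ and $L(\lambda)\le t$.

Take three such partitions, with $N$ large. Their product of $L$'s is at most $t^3\le n^{2-\varepsilon}$. A partition whose Durfee square has side $d$ has at most $2dL$ cells. So all three contain a square of side at least $N/(4t)$. Since $\eta<1/6$,
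$$|\lambda\cap\mu\cap\nu|\ge \frac{N^2}{16t^2}\ge2t\ge3n-|\lambda|-|\mu|-|\nu|.$$
Both conditions in (1) hold. ∎
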